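\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tower}{\mathrm{tower}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\fwd}{\mathsf{fwd}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\rec}{\mathit{rec}}

\title{First-Order Model Checking for Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The phase space of a cellular automaton is the graph that leads from each
configuration to its successor. In dimension one, its first-order theory is
decidable, as shown by Sutner. The known algorithms are non-elementary in
general and need triply exponential space for surjective automata. In this
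paper, we determine the exact complexity. First-order model checking is
complete for TOWER on arbitrary automata, for 2EXPSPACE on surjective automata,
and for EXPSPACE on reversible automata. The upper bounds allow the automaton
to be part of the input, while each lower bound holds for one fixed automaton
of radius~1. We also show that it is undecidable whether two automata have the
same first-order theory, even if both are reversible and one is fixed.
\end{abstract}

\section{Introduction}

Most questions about the long-term behavior of cellular automata are
undecidable. The short-term behavior of one-dimensional automata is an
exception. Amoroso and Patt showed in 1972 that injectivity and surjectivity
are decidable~\cite{AP}, and Sutner extended this to every property that can be
written in first-order logic with the one-step relation between
configurations~\cite{Sutner09,Sutner10}. A configuration is a bi-infinite path
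in the de Bruijn graph of the automaton. A first-order formula therefore
quantifies over several paths that are read in lockstep, and it can be
evaluated with finite automata on infinite words.

The drawback of this method is that every quantifier alternation may cost an
exponential. Sutner observed that his algorithm is non-elementary.
Finkel~\cite{Finkel} obtained an algorithm in triply exponential space for
surjective automata. To the best of our knowledge, it has remained open whether
any single automaton has a non-elementary theory, and what the complexity is in
the surjective and reversible cases. It has also remained open whether the
classification of automata by their first-order theories is effective.

The obstacle to lower bounds is that the logic cannot inspect a cell. Every
sequence of states is a configuration, whether or not it encodes anything, and
a formula sees it only through the shape of the surrounding graph. The usual
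remedy is to let malformed configurations decay into an error state. A
surjective automaton has no such spreading state, and a reversible one cannot
even merge two orbits.

In this paper we answer these questions. The following table shows the
complexity of model checking. Each entry is a completeness result, both for the
problem where the automaton is part of the input and for one fixed automaton of
the class.
\begin{center}
\begin{tabular}{lll}
class of automata & previous upper bound & complexity\\\hline
arbitrary & non-elementary~\cite{Sutner09} & TOWER\\
surjective & 3EXPSPACE~\cite{Finkel} & 2EXPSPACE\\
reversible & 3EXPSPACE~\cite{Finkel} & EXPSPACE
\end{tabular}
\end{center}
The three lower bounds use different mechanisms. For arbitrary automata, we
realize all finite trees inside one phase space, in a way that makes malformed
configurations harmless. For surjective automata, we record properties of a
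configuration in the prime factors of its number of preimages. For reversible
automata, we compute on the correlations between periodic signals, which are
meaningful for every periodic orbit. The last construction also shows that
equality of first-order theories is undecidable.

Section~\ref{sect:logic} introduces the logic, and Section~\ref{sect:related}
compares our results with earlier work. The complexity bounds are proved in
Section~\ref{sect:mc}. Section~\ref{sect:class} applies the construction for
reversible automata to the classification problem, and
Section~\ref{sect:concl} lists open problems.

\section{First-Order Logic on Phase Spaces}\label{sect:logic}

We first fix the notation for cellular automata, and then define the logic.

\subsection{Preliminaries: cellular automata}

Let $A$ be a finite alphabet with at least two letters. A \emph{configuration}
is an element of $A^\Z$. A \emph{cellular automaton} (CA) of radius $r$ is a map
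$F:A^\Z\to A^\Z$ with $F(x)_i=f(x_{i-r},\dots,x_{i+r})$, where the local rule
$f$ is given as a table. The CA is \emph{reversible} if $F$ is bijective. The
\emph{shift} is the CA $\sigma(x)_i=x_{i+1}$. If $F$ is surjective, then every
configuration has at most $|A|^{2r}$ preimages~\cite{Hedlund}. A \emph{left ray}
of $x$ is a left-infinite word $\dots x_{i-1}x_i$.

Two of our constructions search for forbidden factors with the following
standard device.

\begin{lemma}\label{lem:avoid}
For every regular language $R\subseteq A^+$ there is a finite deterministic
graph $\mathcal D_R$, with edges labeled by $A$, such that a finite,
left-infinite or bi-infinite word labels a path in $\mathcal D_R$ iff it has no
factor in $R$.
\end{lemma}

\begin{proof}
Take a deterministic automaton for $A^*\setminus A^*RA^*$ and keep only its
reachable accepting states. The language is closed under factors, which gives
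the claim for finite words. The other cases follow by K\"onig's lemma.
\end{proof}

\subsection{Syntax and Semantics}

Formulas are given by the grammar
\[
\varphi ~::=~ x=y ~\mid~ x\to y ~\mid~ \neg\varphi ~\mid~
\varphi\vee\varphi ~\mid~ \exists x.\,\varphi ,
\]
with the usual abbreviations. We write implication as $\Rightarrow$. Formulas
are interpreted in the \emph{phase space} $(A^\Z,\to)$ of $F$, where $x\to y$
holds iff $F(x)=y$. The \emph{theory} $\Th(F)$ is the set of sentences that are
true in the phase space. The \emph{model checking problem} asks, given $F$ and
$\varphi$, whether $\varphi\in\Th(F)$. Two CA are \emph{elementarily equivalent}
if they have the same theory.

Let $\tower(0)=1$ and $\tower(k+1)=2^{\tower(k)}$. The class TOWER consists of
the problems decidable in time $\tower(e(n))$ for an elementary function $e$.
Hardness for TOWER refers to elementary reductions~\cite{Schmitz}, so a
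TOWER-hard problem is not elementary. Hardness for the space classes refers to
polynomial-time reductions.

\subsection{Examples}

\paragraph*{Surjectivity and injectivity}
These are the sentences $\forall y.\exists x.\,x\to y$ and
$\forall x.\forall x'.\forall y.\,(x\to y\wedge x'\to y)\Rightarrow x=x'$. For
every fixed $k$, there is also a formula stating that $y$ has exactly $k$
preimages.

\paragraph*{Long orbits}
The relation $F^N(x)=y$ is defined by a formula $x\to^N y$ that can be
constructed in time polynomial in $\log N$. Following~\cite{FR}, we let
$\to^1$ be $\to$ and put
\begin{align*}
x\to^{N+1}y ~&\equiv~ \exists z.~ x\to z\wedge z\to^N y,\\
x\to^{2N}y ~&\equiv~ \exists z.\forall u.\forall v.~
\big((u=x\wedge v=z)\vee(u=z\wedge v=y)\big)\Rightarrow u\to^N v .
\end{align*}
In particular, the short sentence $\exists x.\,x\to^N x$ states that $F^N$ has a
fixed point.

\section{Related Results}\label{sect:related}

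\subsection{Automatic Structures}

Phase spaces are $\omega$-automatic structures~\cite{Finkel}. Automatic
structures can have non-elementary theories~\cite{BG}. For $\omega$-automatic
structures of bounded degree, Kuske and Lohrey gave an algorithm in triply
exponential space~\cite{KL08}, which is the source of Finkel's bound. For
structures over finite words, they later improved the bound to doubly
exponential space and showed that this is optimal~\cite{KL11}. Our upper bounds
adapt their locality-based algorithm. Our lower bound for surjective automata
shares with theirs the idea of comparing addresses by branching over a tree of
exponential depth.

These lower bounds do not transfer directly. An automatic structure may
restrict its universe to well-formed words, and it may have several relations,
each computed by an automaton that reads the whole word. A phase space contains
all configurations and has a single relation, which is a local function.

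\subsection{Monadic Second-Order Logic}

Theyssier~\cite{Theyssier} showed that, on arbitrary graphs, pairs consisting of
a CA and a first-order sentence define the same properties as monadic
second-order logic. His translation builds a new CA for every monadic formula,
so it does not give a lower bound for a fixed CA. It also uses erasing and
error states, and thus produces automata that are not surjective. Two of its
devices reappear below: quantifying over erased data by going backward in time,
and letting errors oscillate with period two.

\subsection{Conjugacy}

Topological conjugacy is undecidable for one-dimensional CA~\cite{JK}, also in
the reversible case~\cite{Salo}. Elementary equivalence is a coarser relation,
because it ignores the topology and sees only bounded parts of orbits. Its
undecidability requires a difference that shows up within a bounded number of
steps.

\section{Model Checking}\label{sect:mc}

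\subsection{Upper Bounds}

We use Gaifman's locality theorem~\cite{Gaifman} in the following form. The
\emph{$R$-ball} of a tuple of vertices in a graph is the subgraph induced by the
vertices at undirected distance at most $R$ from the tuple, with the tuple
distinguished. Two tuples of the same graph with isomorphic $7^d$-balls satisfy
the same formulas of quantifier rank at most $d$.

\begin{theorem}\label{thm:upper}
The model checking problem is in TOWER. It is in 2EXPSPACE for surjective CA,
and in EXPSPACE for reversible CA.
\end{theorem}

\begin{proof}
Encode a configuration $x$ by the $\omega$-word $(x_i,x_{-1-i})_{i\ge0}$. The
relations $x=y$ and $x\to y$ and their complements are recognized by B\"uchi
automata of size polynomial in the table of $F$. Union, projection and
complementation each cost at most one exponential~\cite{SVW}. This gives the
bound for arbitrary CA.

Now let $F$ be surjective, and let $R=7^{|\varphi|}$. Every configuration has at
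most $\Delta=|A|^{2r}$ preimages. The $R$-ball of a tuple of length at most
$|\varphi|$ thus has at most $s=|\varphi|(\Delta+1)^{R+1}$ vertices, which is
doubly exponential in the input. If $F$ is reversible, we can take
$s=|\varphi|(2R+1)$, which is singly exponential.

Let $B$ be a graph with at most $s$ vertices, all within distance $R$ of a
distinguished tuple. Call a vertex \emph{inner} if its distance is less than
$R$. Then $B$ is isomorphic to an $R$-ball of the phase space iff there are
configurations $x_v$, for $v\in B$, such that
\begin{itemize}
\item the $x_v$ are distinct, and $x_u\to x_v$ holds iff $(u,v)$ is an edge of $B$;
\item every inner vertex $v$ has an outgoing edge in $B$, and $x_v$ has no more
preimages than $v$ has incoming edges in $B$.
\end{itemize}
We may assume that all in-degrees in $B$ are at most $\Delta$. For $j\le\Delta$,
the property of having more than $j$ preimages is recognized by a B\"uchi
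automaton of exponential size. An automaton for its complement can be computed
in doubly exponential time. If $F$ is reversible, these automata are not
needed, because the condition on preimages just says that $v$ has an incoming
edge. We test the intersection of the resulting $O(s^2)$ automata for emptiness
on the fly. By Savitch's theorem, this takes doubly exponential space for
surjective CA and exponential space for reversible CA.

Finally, we evaluate $\varphi$ recursively, representing an assignment $\bar a$
only by the isomorphism type $B$ of its $R$-ball. Atomic formulas are read off
$B$, and Boolean connectives are immediate. For $\exists y.\,\psi$, we enumerate
the types $B'$ of $R$-balls of tuples $(\bar a',b')$ in which the $R$-ball of
$\bar a'$ has type $B$, and we accept iff $\psi$ holds for some such $B'$. This
is correct because $\bar a$ and $\bar a'$ agree on $\exists y.\,\psi$ by
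locality. The recursion has depth at most $|\varphi|$ and stores one graph with
at most $s$ vertices on each level.
\end{proof}

\subsection{Arbitrary Automata}

We construct a phase space in which a definable relation contains every finite
tree. Walking backward in time moves a pointer and chooses new data bits, and a
regular test accepts the choices that select a child of the current node.

\begin{lemma}\label{lem:trees}
There are a CA $F$ of radius $1$ and a formula $E(y,x)$ with the following
property. For every finite rooted tree there are configurations $x_v$, one for
each node $v$, such that $E(y,x_v)$ holds iff $y=x_u$ for a child $u$ of $v$.
\end{lemma}

\begin{proof}
A letter of the alphabet $A$ is a triple $(t,d,p)$, consisting of a \emph{tag}
$t\in\{<,=,>,\vdash,\dashv\}$, a \emph{data bit} $d$ and a \emph{pointer bit}
$p$. A cell with $p=1$ is a \emph{pointer cell}. Define a CA $G$ on $A^\Z$ by
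\[
G(x)_i=\big(t_i,~d_i(1-p_i),~p_{i+1}\big).
\]
Thus every pointer erases the data bit below it and moves left.

A word that begins with the tag $\vdash$, ends with the tag $\dashv$, and has
neither tag in between is \emph{good} if
\begin{enumerate}
\item exactly one pointer cell has data bit $1$, and this cell has the tag $=$;
\item to the left of this cell there is a pointer cell with the tag $<$, and the
nearest such cell has a left neighbor with data bit $1$.
\end{enumerate}
Let $R$ be the regular language of the words of this form that are not good.

The alphabet of $F$ consists of $A$, the edges of $\mathcal D_R$, and a symbol
$\bot$. We set
\[
F(x)_i=\begin{cases}
G(x)_i &\text{if } x_{i-1},x_i,x_{i+1}\in A,\\
a &\text{if $x_i$ is an edge with label $a$ and $x_{i+1}$ is an edge that continues it},\\
\bot &\text{otherwise.}
\end{cases}
\]
The preimages under $F$ of a configuration $x\in A^\Z$ are its preimages under
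$G$ and the bi-infinite paths of $\mathcal D_R$ with label $x$. Such a path has
no preimage, since $F$ never writes an edge. Let
\[
E(y,x)~\equiv~ y\to x~\wedge~\exists z.\,(z\to y\wedge\neg\exists z'.\,z'\to z).
\]

Consider a tree of height $h$. For each node $u$, take a \emph{block} of cells
numbered $0,\dots,h+3$, where the tag of cell $j$ tells whether the depth of $u$
is less than, equal to, or greater than $j$. Concatenate the blocks in preorder,
enclose them in $(\vdash,0,0)$ and $(\dashv,0,0)$, and fill the rest of the line
with $(<,0,0)$. For a node $v$ of depth $k$, the configuration $x_v$ has a
pointer in cell $k$ of every block. Cell $j$ of the block of $u$ has data bit
$1$ iff $u$ has depth $j$ and lies on the path from the root to $v$, endpoints
included.

Suppose $y\to x_v$. If $y$ is a path of $\mathcal D_R$, then $E(y,x_v)$ fails.
Otherwise $y$ is a preimage under $G$. These preimages arise from $x_v$ by
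moving the pointers to the cells $k+1$ and choosing the data bits of these cells
arbitrarily. The cells $k+2$ and $k+3$ have data bit $0$, so every preimage of
$y$ under $G$ again has a preimage. Hence $E(y,x_v)$ holds iff $y$ labels a path
of $\mathcal D_R$, that is, iff its word from $\vdash$ to $\dashv$ is good.

Condition~1 says that exactly one of the chosen bits is $1$, and that it lies in
the block of a node $u$ of depth $k+1$. In preorder, the nearest node of depth
at most $k$ before $u$ is the parent of $u$. Condition~2 therefore says that
this parent is $v$. Together they say that $y=x_u$ for a child $u$ of $v$.
\end{proof}

We have no control over $E$ on other configurations, and we do not need any.
Every well-founded part of a relation represents a set, so it suffices that
every set is represented at least once. Let $V_0=\emptyset$ and let $V_{k+1}$ be
the power set of $V_k$. The following fact is classical; see~\cite{CH} for
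methods of this kind, and Appendix~\ref{app:sets} for a proof.

\begin{lemma}\label{lem:sets}
It is TOWER-hard to decide, given $h$ in unary and a first-order sentence
$\psi$, whether $(V_{h+1},\in)\models\psi$.
\end{lemma}

\begin{theorem}\label{thm:tower}
There is a CA of radius $1$ whose theory is TOWER-complete.
\end{theorem}

\begin{proof}
Take $F$ and $E$ from Lemma~\ref{lem:trees}. Let $D_h$ be the set of
configurations at which no $E$-chain of $h+1$ steps ends. It is defined by a
formula of size polynomial in $h$. For $x\in D_h$, define recursively
$c(x)=\{c(y)\mid E(y,x)\}$. Then $c$ maps $D_h$ into $V_{h+1}$. It is onto by
Lemma~\ref{lem:trees}, because every element of $V_{h+1}$ unfolds into a finite
tree of height at most $h$.

Let $\eq_0(x,y)$ be true, and let $\eq_{j+1}(x,y)$ be
\begin{multline*}
\forall u.\forall v.~\big((u=x\wedge v=y)\vee(u=y\wedge v=x)\big)\Rightarrow\\
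\forall u'.\,\big(E(u',u)\Rightarrow\exists v'.\,E(v',v)\wedge\eq_j(u',v')\big).
\end{multline*}
By induction on $j$, for $x,y\in D_j$ this formula holds iff $c(x)=c(y)$. For
$x,y\in D_h$, we then have $c(x)\in c(y)$ iff
$\exists z.\,E(z,y)\wedge\eq_h(z,x)$. In a sentence about $(V_{h+1},\in)$, we
substitute these formulas for equality and membership, and we restrict all
quantifiers to $D_h$. This reduces the problem of Lemma~\ref{lem:sets} to
$\Th(F)$ in polynomial time. The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Surjective Automata}

The test in the previous proof relies on configurations without preimages. For
surjective automata, we replace it by a linear extension whose kernel detects
forbidden factors. A language $R$ \emph{recurs} in $x$ if every left ray of $x$
has a factor in $R$.

\begin{lemma}\label{lem:pred}
Let $G$ be a CA of radius $1$ on $A^\Z$ under which every configuration has
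exactly two preimages, and let $R_1,\dots,R_k\subseteq A^+$ be regular. There is
a surjective CA $F$ of radius $1$ on some $(A\times B)^\Z$ such that
\begin{enumerate}
\item for all $(x,y)$, the first components of the preimages of $(x,y)$ under
$F$ are exactly the preimages of $x$ under $G$;
\item for each $j$, some formula $\rec_{R_j}$ holds of $(x,y)$ iff $R_j$ recurs
in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first one language $R$ and a prime $p$. Let $Q$ be the vertex set of
$\mathcal D_R$. For $a\in A$, let $M(a)$ be the linear map on $\F_p^Q$ that
sends the basis vector $e_q$ to $e_{q'}$ if there is an edge from $q$ to $q'$
with label $a$, and to $0$ if $q$ has no edge with this label. For $x\in A^\Z$,
define a linear map $\lambda_x$ on $(\F_p^Q)^\Z$ by
\[
\lambda_x(y)_i=y_i-M(x_i)\,y_{i-1}.
\]
An equation $\lambda_x(y)=z$ can be solved from left to right, starting at any
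position. By compactness, $\lambda_x$ is surjective. Two elements of its kernel
that agree at one position agree at all later positions. Finitely many distinct
elements thus have distinct values at all sufficiently small positions, and the
kernel has dimension at most $|Q|$.

The kernel is nonzero iff some left ray of $x$ labels a path in $\mathcal D_R$.
Indeed, if $y$ is in the kernel and $y_i(q)\ne0$, then some edge with label
$x_i$ leads to $q$ from a vertex $q'$ with $y_{i-1}(q')\neq0$, and we can
continue to the left. Conversely, the basis vectors along such a path satisfy
$y_i=M(x_i)y_{i-1}$, and this recurrence extends them to an element of the
kernel. By Lemma~\ref{lem:avoid}, the kernel is zero iff $R$ recurs in $x$.

Now choose distinct odd primes $p_1,\dots,p_k$, and let $\lambda^j_x$ be the map
for $R_j$ and $p_j$. Put
\[
F(x,y^1,\dots,y^k)=\big(G(x),~\lambda^1_{G(x)}(y^1),\dots,\lambda^k_{G(x)}(y^k)\big).
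\]
This is a CA of radius $1$. It is surjective and satisfies the first claim,
because all the maps $\lambda^j_x$ are surjective. The number of preimages of
$(x,y)$ is $2\prod_j|\ker\lambda^j_x|$. It is bounded by a constant, and it is
divisible by $p_j$ iff $R_j$ does not recur in $x$. So $\rec_{R_j}$ can be
written as a finite disjunction over the possible numbers of preimages.
\end{proof}

\begin{theorem}\label{thm:surj}
There is a surjective CA of radius $1$ whose theory is 2EXPSPACE-complete.
\end{theorem}

\begin{proof}
By padding, there is a 2EXPSPACE-complete language $K\subseteq\{0,1\}^+$ that a
deterministic one-tape machine decides in space $2^{2^n}$. For an input
$w=w_1\dots w_n$, let $N=2^{n+1}$ and $W=2^N$. We write the machine
configurations as \emph{rows} of $W$ symbols over a fixed alphabet $\Gamma$.
Each row begins with $\#$, which occurs nowhere else in it. The initial row is
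$\#\,\$\,w_1\dots w_n\,\square\cdots\square$, where $\$$ carries the head in
its initial state. There is a fixed function $\delta$ such that the
concatenation $c_0c_1\dots$ of successive rows satisfies
$c_{j+W}=\delta(c_{j-1},c_j,c_{j+1})$, with $\delta(\cdot,\#,\cdot)=\#$. Halting
rows repeat, and accepting rows are recognized by an accepting symbol.

\paragraph*{The automaton}
Let $S=\Gamma\times\{0,1\}^3$. We call the four components the \emph{symbol},
the \emph{mark}, the \emph{address bit} and the \emph{flag}. On configurations
$(s,m,\kappa)$ over $S\times S\times\F_2$, define
\[
G(s,m,\kappa)=(s,~\sigma m,~\kappa+\sigma\kappa).
\]
Every configuration has exactly two preimages.

A \emph{block} extends from a cell that is marked in $s$ up to, but excluding,
the next such cell. Its symbol and flag are those of its first cell in $s$. Its
\emph{address} is the binary number formed by its address bits in $s$, least
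significant bit first. It is \emph{selected} if these bits agree with $\kappa$
throughout the block. A row of $s$ extends from a block with symbol $\#$ up to,
but excluding, the next such block. A \emph{start letter} is a marked and
flagged letter of $S$ with symbol $\#$.

We apply Lemma~\ref{lem:pred} to the following languages. Three kinds of them
consist of single cells:
\begin{itemize}
\item $\mathit{Root}$: the cells with $m_i\ne s_i$ or $\kappa_i\neq0$;
\item $\mathit{Start}$: the cells where $s_i$ is a start letter;
\item $\mathit{In}(c)$, for $c\in\{0,1,\square\}$: the cells where $m_i$ is a
start letter and the symbol of $s_i$ is not $c$.
\end{itemize}
The last language, $\mathit{Leaf}$, consists of the following violations. A
pattern that mentions blocks includes the marked cell after its last block, and
a pattern that mentions a row includes the block after it.
\begin{enumerate}
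\item[(a)] A cell where the marks of $s_i$ and $m_i$ differ.
\item[(b)] A word that begins and ends with cells that are marked in $s$ and
have different values of $\kappa$.
\item[(c)] A block, of any length $\ell$, whose address is not the successor
modulo $2^\ell$ of the number formed by the address bits of $m$ in the same
cells.
\item[(d)] A block that has exactly one of the properties ``address $0$'' and
``symbol $\#$''; a row whose blocks have different flags; a flagged row whose
symbols are not of the form $\#\$\{0,1\}^*\square^*$; a row without an accepting
symbol that is followed by a flagged block.
\item[(e)] Consecutive blocks $B_0,B_1,\dots,B_l$, with $l\geq2$, where $B_1$ and
$B_l$ are selected, no block between them is selected, $B_l$ is not flagged,
and the symbol of $B_l$ is not the value of $\delta$ on the symbols of
$B_0,B_1,B_2$.
\end{enumerate}
All these languages are regular and independent of $w$. Let $F$ be the resulting
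CA.

\paragraph*{The sentence}
With $w_{n+1}=\square$, let $\varphi_w$ be
\begin{align*}
\exists x.~&\neg\rec_{\mathit{Root}}(x)~\wedge~\rec_{\mathit{Start}}(x)
~\wedge~\forall y.\big(y\to^N x\Rightarrow\neg\rec_{\mathit{Leaf}}(y)\big)\\
&\wedge~\bigwedge_{j=1}^{n+1}\forall y.\big(y\to^{(j+1)N}x\Rightarrow
\neg\rec_{\mathit{In}(w_j)}(y)\big).
\end{align*}
It can be constructed in polynomial time. By Lemma~\ref{lem:pred}, we may
evaluate it on the first components, using $G$ in place of $F$.

Suppose that $x$ satisfies the first conjunct, and let $y$ be a preimage of $x$
under $G^k$. Then $y$ has the same track $s$ as $x$, and its track $m$ satisfies
$m_i=s_{i-k}$ on a left ray. Since $N$ is a power of two, we have
$(1+\sigma)^N=1+\sigma^N$ over $\F_2$. For $k=N$, the tracks $\kappa$ of the
preimages therefore form a coset of the space of $N$-periodic sequences. On a
common left ray, these tracks are exactly all the $N$-periodic sequences.

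\paragraph*{Correctness}
Assume $w\in K$. Let $s$ repeat the accepting computation periodically, with one
block of length $N$ for each symbol, with the position in the row as address,
and with exactly the initial rows flagged. Then $(s,s,0)$ satisfies all
conjuncts.

Conversely, let $x$ be a witness for $\varphi_w$. Only finitely many preimages
under powers of $G$ are involved, so there is one left ray on which all the
properties above hold and no excluded factor occurs in any of them. We argue on
this ray. It contains infinitely many start letters. By (a), the marks are
$N$-periodic. By (b), every $N$-periodic sequence is constant on the marked
cells, so these form a single residue class modulo $N$. All blocks thus have
length $N$, and the track $m$ in (c) shows the preceding block. Hence the
addresses count up modulo $W$.

By (d), each row has $W$ blocks and a uniform flag. By (d) and the last
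conjunct of $\varphi_w$, each flagged row is the initial row for $w$. For every
address, some $\kappa$ selects exactly the blocks with that address. So (e)
shows that each unflagged row is the successor of the row before it. The rows
from one flagged row up to the next thus form a computation on $w$, and it
accepts by (d). Hence $w\in K$. The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Reversible Automata}

The phase space of a reversible CA consists of cycles and bi-infinite chains,
so a lower bound has to come from the lengths of the cycles. In an orbit of
period $N$, each cell sees an $N$-periodic signal, and we let the computation
proceed in space from one cell to the next. A cell can count errors modulo two,
but such errors may cancel. We therefore use a machine model whose tests are
parities to begin with.

A \emph{register program} has $m\ge2$ registers, each holding a sequence
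$a_j\in\F_2^\Z$. It is a finite directed graph, with at least one edge, whose
edges are labeled by the following instructions:
\begin{itemize}
\item $\fwd(J)$ and $\back(J)$, for $J\subseteq\{1,\dots,m\}$, replace $a_j$ by
$\sigma a_j$ and by $\sigma^{-1}a_j$, respectively, for all $j\in J$;
\item $\add(j,k)$, for $j\ne k$, replaces $a_k$ by $a_k+a_j$;
\item $\test(j,b)$ changes nothing, and can be executed only if $a_j(0)=b$.
\end{itemize}
There is no initial state. For odd $N$, an \emph{$N$-run} is a bi-infinite
execution in which all register contents are $N$-periodic, and in which
registers $1$ and $2$ always have an odd number of ones among any $N$
consecutive positions.

\begin{lemma}\label{lem:prog}
From a register program one can compute a reversible CA $F$ of radius $1$ such
that $F^2$ has a fixed point and, for every odd $N$, the map $F^N$ has a fixed
point iff the program has an $N$-run.
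\end{lemma}

\begin{proof}
A cell holds an edge $e$ of the program, which never changes, \emph{moving bits}
$w_0,\dots,w_m$, \emph{buffer bits} $b_0,\dots,b_m$, and \emph{check bits}
$c_0,\dots,c_4$. One step of $F$ has three phases.
\begin{enumerate}
\item For $j=0,1,2$, add $w_j+1$ to $c_j$. If $e$ is labeled $\test(j,b)$, add
$w_0w_j+b$ to $c_3$. If the edge in the right neighbor does not begin where $e$
ends, add $1$ to $c_4$.
\item If $e$ is labeled $\add(j,k)$, add $w_j$ to $w_k$. If it is labeled
$\back(J)$, swap $w_j$ and $b_j$ for all $j\in J$. If it is labeled $\fwd(J)$,
swap $w_j$ and $b_j$ for all $j\in\{0,\dots,m\}\setminus J$. We call the swapped
tracks \emph{delayed} at this cell.
\item Pass the moving bits to the right neighbor.
\end{enumerate}
Each phase is bijective, so $F$ is reversible. If all moving and buffer bits are
$0$, they stay $0$, and every check bit receives a constant increment. Such a
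configuration is fixed by $F^2$.

Write $W_{i,j}(t)$ for the moving bit $w_j$ of cell $i$ at time $t$. If track
$j$ is delayed at cell $i$, then
\begin{equation}\label{eq:delay}
W_{i+1,j}(t+1)=W_{i,j}(t-1).
\end{equation}
Otherwise
\begin{equation}\label{eq:pass}
W_{i+1,j}(t+1)=W_{i,j}(t),
\end{equation}
except that an instruction $\add(l,j)$ adds $W_{i,l}(t)$ to the right-hand side.

Let $N$ be odd, and consider an orbit with $F^N(x)=x$. For $1\le j\le m$, define
the $N$-periodic sequences
\[
a_{i,j}(s)=\sum_{t\in\Z/N\Z}W_{i,0}(t)\,W_{i,j}(t+s)\in\F_2 .
\]
By \eqref{eq:delay} and \eqref{eq:pass}, delaying track $j$ but not track $0$
applies $\sigma^{-1}$ to this sequence, and delaying track $0$ but not track $j$
applies $\sigma$. Delaying both or neither leaves it unchanged, and adding
tracks adds the sequences. So the $a_{i+1,j}$ arise from the $a_{i,j}$ by the
instruction in cell $i$.

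The increments of each check bit sum to zero over $N$ steps, and $N$ is odd. For
$c_4$, this means that the edges form a path in the program. For $c_3$, it means
that $a_{i,j}(0)=b$ at every $\test(j,b)$. For $c_0,c_1,c_2$, it means that
$\sum_t W_{i,j}(t)=1$ for $j=0,1,2$. Hence, for $j=1,2$,
\[
\sum_{s\in\Z/N\Z}a_{i,j}(s)=\Big(\sum_tW_{i,0}(t)\Big)\Big(\sum_tW_{i,j}(t)\Big)=1 .
\]
We have obtained an $N$-run.

Conversely, take an $N$-run whose $i$-th edge is executed on the contents
$a_{i,j}$, and put this edge in cell $i$. Choose integers $\theta_i$ with
$\theta_{i+1}=\theta_i+2$ if the edge is a $\fwd$ instruction, and
$\theta_{i+1}=\theta_i+1$ otherwise. Let $W_{i,0}(t)=1$ iff
$t\equiv\theta_i\pmod N$, and let $W_{i,j}(t)=a_{i,j}(t-\theta_i)$ for $j\ge1$.
These signals satisfy \eqref{eq:delay} and \eqref{eq:pass}, including the
exception for $\add$. At time $t$, let the buffer of a delayed track hold
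$W_{i,j}(t-1)$, and let all other buffers hold $0$. The increments of every
check bit sum to zero over $N$ steps. Starting the check bits at $0$ therefore
gives a fixed point of $F^N$.
\end{proof}

It remains to compute with registers whose contents are arbitrary. Call a set
$X$ of positive integers \emph{linear-space} if $\{1^L\mid L\in X\}$ is accepted
by a deterministic linear bounded automaton. The next lemma removes the need
for an initial configuration. Its routine proof is in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
From a linear-space set $X$ one can compute a nondeterministic finite automaton
$\mathcal N$, reading pairs of letters, such that $L\in X$ iff there is an
infinite sequence $u_0,u_1,\dots$ of words of length $L$ in which $\mathcal N$
accepts every pair $(u_k,u_{k+1})$.
\end{lemma}

\begin{theorem}\label{thm:periods}
From a linear-space set $X$ one can compute a reversible CA $F_X$ of radius $1$
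such that $F_X^2$ has a fixed point and, for every odd $N$, the map $F_X^N$ has
a fixed point iff $N$ has a divisor in $X$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:prog}, it suffices to give a register program that has an
$N$-run iff $N$ has a divisor in $X$. Take $\mathcal N$ from
Lemma~\ref{lem:chain}, and encode its letters by vectors in $\F_2^{m-2}$. We
call register $1$ the \emph{stamp}, register $2$ the \emph{ruler}, and the
others the \emph{data}. The program repeats the following \emph{round}.
Branching is implemented by tests, every loop body is executed at least once,
and the state of $\mathcal N$ is kept in the vertex of the program.
\begin{enumerate}
\item Test that $a_1(0)=a_2(0)=1$.
\item Repeat $\fwd(\{1,2\})$ until $a_1(0)=1$ or $a_2(0)=1$. Continue only if
both hold.
\item Repeat $\back(\{2\})$ until $a_2(0)=1$.
\item Choose an initial state of $\mathcal N$, and repeat the following until
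$a_2(0)=1$. Read the data letter $\alpha$ at position $0$, and choose a
transition of $\mathcal N$ on some pair $(\alpha,\beta)$. Change $\alpha$ to
$\beta$ by instructions $\add(1,k)$, and execute $\fwd(\{2,\dots,m\})$. After
the loop, continue only if the state of $\mathcal N$ is final.
\item Repeat $\back(\{2,\dots,m\})$ until $a_2(0)=1$.
\end{enumerate}

Consider an $N$-run. The ruler is nonzero and $N$-periodic, and it is only ever
shifted. Every loop thus ends within $N$ iterations, wherever the run enters
it. So the run contains an infinite sequence of complete rounds. At the start of
one of them, let $L$ be the least positive integer with $a_2(L)=1$.

Each round returns the ruler to its previous position. It advances the stamp by
$L$, and step~2 verifies that $L$ is the distance to the next one in the stamp.
At the start of the chosen round, we therefore have, for all $s\ge0$, that
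$a_1(s)=1$ iff $L$ divides $s$. Since the stamp is $N$-periodic, $L$ divides $N$
and the stamp is the indicator sequence of $L\Z$.

Step~4 sweeps over the data positions $0,\dots,L-1$, and adding the stamp changes
only the current one among them. Step~5 moves the data back. The words in these
positions at the starts of successive rounds thus form a sequence as in
Lemma~\ref{lem:chain}. Hence $L\in X$.

Conversely, let $L\in X$ divide $N$. There are only finitely many words of
length $L$, so the sequence of Lemma~\ref{lem:chain} can be chosen periodic. Let
the stamp and the ruler be the indicator sequence of $L\Z$, and let the data be
the $L$-periodic repetition of $u_0$. The program can then follow the periodic
sequence forever in both directions. The stamp and the ruler have $N/L$ ones
among $N$ consecutive positions, which is an odd number. This is an $N$-run.
\end{proof}

\begin{theorem}\label{thm:rev}
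There is a reversible CA of radius $1$ whose theory is EXPSPACE-complete.
\end{theorem}

\begin{proof}
By padding, there is an EXPSPACE-complete language $K\subseteq\{0,1\}^*$ that is
decidable in space $2^n$. Let $p_0<p_1<\cdots$ be the odd primes. For
$w=w_0\dots w_{n-1}$, put
\[
N(w)=p_{3n+2}\prod_{i<n}p_{3i+w_i}.
\]
This number is odd and at least $2^n$, and its binary expansion is computable in
polynomial time. If $N(w')$ divides $N(w)$, then the prime $p_{3n+2}$ shows that
the words have the same length, and the other primes show that $w'=w$.

The set $X=\{N(w)\mid w\in K\}$ is linear-space: on input $1^L$, we factor $L$,
recover $w$ if it exists, and decide $w\in K$ in space $2^{|w|}\le L$. By
Theorem~\ref{thm:periods}, we have $w\in K$ iff the sentence
$\exists x.\,x\to^{N(w)}x$ belongs to $\Th(F_X)$. The upper bound is
Theorem~\ref{thm:upper}.
\end{proof}

\section{Applications in Classification}\label{sect:class}

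Elementary equivalence is a natural way to classify cellular automata by their
short-term behavior, and each single sentence of a theory can be checked
effectively. We now show that the classification as a whole is not effective.
Let $H$ be the reversible CA on pairs of binary sequences that shifts the first
sequence and complements every bit of the second.

\begin{theorem}\label{thm:equiv}
Elementary equivalence of CA is $\Pi^0_1$-complete. It is $\Pi^0_1$-hard already
to decide whether a given reversible CA of radius $1$ is elementarily
equivalent to $H$.
\end{theorem}

\begin{proof}
Membership in $\Pi^0_1$ follows from Theorem~\ref{thm:upper}. For hardness, let
$M$ be a Turing machine, and let $X$ be the set of all $L$ such that $M$ halts
on the empty input within $L$ steps. A linear bounded automaton for $X$ can be
computed from $M$. Let
\[
F(x,y,z)=\big(F_X(x),~\sigma y,~z\big),
\]
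where $F_X$ is given by Theorem~\ref{thm:periods}, and $y$ and $z$ are binary
sequences.

If $M$ halts, then $X$ contains an odd number $N$. The sentence
$\exists x.\,x\to^N x$ then holds for $F$. It fails for $H$, whose odd powers
complement the second sequence.

If $M$ does not halt, then $X$ is empty. So $F_X$ has no cycle of odd length,
and it has a point $x$ of least period $2$. For every $k\ge1$, choose a sequence
$y$ of least period $2k$ under $\sigma$. The points $(x,y,z)$, with $z$
arbitrary, lie on continuum many cycles of $F$ of length $2k$. There is no cycle
of odd length, and the aperiodic sequences $y$ give continuum many infinite
orbits. The CA $H$ also has continuum many cycles of each even length, no cycle
of odd length, and continuum many infinite orbits. These numbers determine a
permutation up to isomorphism. Hence the two phase spaces are isomorphic, and
$\Th(F)=\Th(H)$.
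\end{proof}

The proof applies to every equivalence relation on reversible CA that lies
between isomorphism of phase spaces and elementary equivalence. All these
relations are undecidable.

\section{Conclusions and Open Problems}\label{sect:concl}

We have determined the complexity of first-order model checking for arbitrary,
surjective and reversible one-dimensional cellular automata, and we have shown
that elementary equivalence is undecidable. The three complexity classes
reflect the size of a ball of exponential radius in the phase space. It is
exponential for reversible automata, doubly exponential for surjective ones,
and may be infinite otherwise. In each class, a single automaton attains the
worst case.

Our automata have large alphabets, and we do not know whether any of the 256
binary rules of radius $1$ has a non-elementary theory. A second question
concerns the bounded levels of quantifier alternation. The number of
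alternations in our reductions grows with the input, so they do not determine
the complexity of a fixed level for a fixed automaton.

\appendix

\section{Hereditarily Finite Sets}\label{app:sets}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
Let a one-tape machine decide a language in time $\tower(e(n))$, where $e$ is
elementary. The usual encoding of a computation by a linear order and by
relations between times and tape positions~\cite[Chapter~9]{Libkin} gives, in
polynomial time, a first-order sentence $\chi_w$ over binary relation symbols
$S_1,\dots,S_l$ with the following property. For every $m$ that exceeds both
$|w|+1$ and the running time on $w$, the sentence $\chi_w$ has a model with $m$
elements iff $w$ is accepted.

Since $|V_{k+1}|=\tower(k)$, we can compute in elementary time a number $k$ for
which $m=|V_k|$ is large enough. The pair
$\langle a,b\rangle=\{\{a\},\{a,b\}\}$ of two elements of $V_k$ lies in
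$V_{k+2}$. Every binary relation on $V_k$ is therefore an element of $V_{k+3}$.
Within $(V_{k+3},\in)$, the pairing function is definable, and $V_k$ consists of
the elements from which no $\in$-chain descends for $k$ steps.

Restrict the quantifiers of $\chi_w$ to $V_k$, replace each atom $S_j(a,b)$ by
$\langle a,b\rangle\in S_j$, and quantify $S_1,\dots,S_l$ existentially. The
resulting sentence holds in $(V_{k+3},\in)$ iff $w$ is accepted.
\end{proof}

\section{Computations Without an Initial Configuration}\label{app:chain}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Write the configurations of the linear bounded automaton on input $1^L$ as words
of length $L$ over a fixed alphabet with $B\geq2$ letters. Let halting
configurations be their own successors. The words $u_k$ have two tracks, one
for a configuration and one for a counter with $L$ digits in base $B$. The
automaton $\mathcal N$ accepts $(u,u')$ in two cases:
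\begin{itemize}
\item The counter of $u$ is less than $B^L-1$, and $u'$ contains the successor
configuration and the incremented counter.
\item The counter of $u$ equals $B^L-1$, the configuration of $u$ is accepting,
and $u'$ contains the initial configuration and the counter $0$.
\end{itemize}
Both conditions can be checked by a finite automaton.

An accepting computation takes at most $B^L-1$ steps. If $L\in X$, repeating it
gives an infinite sequence. Conversely, every infinite sequence uses the second
case at least twice. Between two consecutive uses, it follows the computation
from the initial configuration to an accepting one. Hence $L\in X$.
\end{proof}

\end{document}
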